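\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}

\title{Graphs of diameter two and homomorphisms\\ to square-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list $K$-colouring of a graph $G$ is a homomorphism from $G$ to $K$ that sends
each vertex into a prescribed list. When $G$ has diameter two, the existence of
such a colouring can be decided in polynomial time if $K$ is triangle-free and,
by a very recent result, if $K$ is a single triangle.

We give a polynomial-time algorithm for every square-free graph $K$. This
includes targets that contain triangles, have diameter two and have arbitrarily
large chromatic number. We also construct a diamond-free target for which the
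problem is NP-complete. Together these results complete the classification for
targets with one forbidden subgraph $F$: unless $\mathrm{P}=\mathrm{NP}$, all
$F$-free targets are tractable on graphs of diameter two exactly when $F$ is a
subgraph of the square or of the paw.

Two steps of the proof resemble the use of universal covers and medians in Tardif and Wrochna's
work on multiplicative graphs. Reduced walks show that a simple branching
procedure stops after logarithmically many steps, and medians produce a colouring
once it has stopped.
\end{abstract}

\tableofcontents

\section{Introduction}

Small diameter is rarely of any help in colouring a graph. Adding a universal
vertex brings the diameter down to two at the cost of a single colour, so
$4$-colouring is NP-complete on graphs of diameter two. For three colours this
reduction fails, and the question was open for a long time.

In 2013, Mertzios and Spirakis~\cite{MS16} proved that $3$-colouring is
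NP-complete at diameter three, and solved it in time $2^{O(\sqrt{n\log n})}$ at
diameter two. D\k{e}bski, Piecyk and Rz\k{a}\.zewski~\cite{DPR22} improved the
time to $2^{O(n^{1/3}\log^2 n)}$ and extended the question to list homomorphisms.
Piecyk~\cite{Pie24} then showed that at diameter two, every triangle-free target
admits a polynomial-time algorithm. The triangle itself was dealt with only very
recently: Albert, Brause, Krone and Scheder~\cite{ABKS26} found a
quasi-polynomial algorithm for $3$-colouring, and the preprint~\cite{Poly26}
gives a polynomial algorithm for list $3$-colouring.

One may then ask which property of the triangle makes it tractable, when $K_4$ is
not. In this paper we show that the absence of squares is enough, whatever the
number of colours. The same thing happened for products of graphs: El-Zahar and
Sauer~\cite{ES85} proved that $K_3$ is multiplicative, and Wrochna~\cite{Wro17}
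extended this to all square-free graphs. Tardif and Wrochna~\cite{TW18} explained
the latter result by lifting walks to the universal cover of the target and taking
medians in that tree. We take up the same square-free setting, and two steps in the
analysis of our algorithm can be phrased in these terms.

\subsection{List colourings and forbidden subgraphs}

Graphs are simple and, apart from covers, finite. We write $a\sim b$ for adjacency
and $N(a)$ for the set of neighbours of $a$. The vertices of the target graph $K$
are called \emph{colours}. Given a graph $G$ and lists $L(x)\subseteq V(K)$, a
\emph{list $K$-colouring}, or \emph{solution}, is a homomorphism
$\phi\colon G\to K$ with $\phi(x)\in L(x)$ for every vertex $x$. We call $K$
\emph{tractable at diameter two} if the following problem is solvable in
polynomial time:
\begin{quote}
Given a graph $G$ of diameter at most two, with lists,\\
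decide whether $G$ has a list $K$-colouring.
\end{quote}
A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to
$F$. A \emph{square} is a cycle of length four. Our main result is the following.

\begin{theorem}\label{thm:main}
Every square-free graph is tractable at diameter two.
\end{theorem}

The case $K=K_3$ is the theorem of~\cite{Poly26}, which we do not use. The new
cases are the square-free graphs that have a triangle inside a larger component.
They include the polarity graphs of finite projective planes, which have diameter
two themselves~\cite{BEF99} and whose chromatic numbers are unbounded.

The \emph{paw} is a triangle with a pendant edge, and the \emph{diamond} is $K_4$
minus an edge. Diamond-free graphs include both the triangle-free and the
square-free graphs, so they are the natural candidate for a common generalization
of Theorem~\ref{thm:main} and Piecyk's theorem. We show that this generalization
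fails, which leads to a complete classification.

\begin{theorem}\label{thm:dichotomy}
Let $F$ be a graph. If $F$ is a subgraph of the square or of the paw, then every
$F$-free graph is tractable at diameter two. Otherwise there is an $F$-free graph
$K$ for which list $K$-colouring is NP-complete on graphs of diameter at most two.
\end{theorem}

\subsection{Branching and merging}

The algorithm is simple. It prunes the lists by testing all sets of vertices of a
fixed size. If some list is then not contained in the neighbourhood of a single
colour, it branches on the colour of that vertex and of one of its neighbours. For
$K=K_3$ this means branching until every list has at most two colours. That goal
goes back to Edwards~\cite{Edw86} and is also the one pursued
in~\cite{MS16,DPR22}.

The difficulty is to show that only $O(\log n)$ branching steps can follow each
other. We do not count the vertices whose lists have shrunk. Instead, for each
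colour $q$, we count the connected components of the graph induced by the
neighbours of the vertices known to have colour $q$. As the algorithm proceeds,
these components can merge, but the diameter condition prevents new ones from
appearing. We will see that in any sufficiently long run of steps, of a length
depending only on $K$, there is a colour for which essentially \emph{every}
component merges with another. This halves the count for that colour.

\subsection{Organization}

Section~\ref{sec:tools} introduces walks, medians and local consistency, and
reduces Theorem~\ref{thm:main} to a bound on the length of branches. We study the
merging of components in Section~\ref{sec:merge} and prove the bound in
Section~\ref{sec:short}. Section~\ref{sec:beyond} treats targets with squares,
proves Theorem~\ref{thm:dichotomy} and discusses the limits of the method. One
standard argument is deferred to the appendix.

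\section{Walks, medians and lists}\label{sec:tools}

Until the end of Section~\ref{sec:short}, $K$ is a square-free graph with $h$
vertices. Throughout, $G$ has $n\ge 2$ vertices and diameter at most two. Whenever
$x\not\sim y$ in $G$, including when $x=y$, we fix a common neighbour $m(x,y)$ of
$x$ and $y$.

\subsection{Reduced walks and the universal cover}

A walk is \emph{reduced} if it never traverses an edge and then immediately
returns along it. The reduced walks from a fixed vertex of $K$ are the vertices of
a tree $\Uu(K)$, the \emph{universal cover}, in which each walk is adjacent to its
extensions by one edge. Square-freeness says that every closed walk of length four
in $K$ lifts to a closed walk in this tree. We need this fact in two forms.

First, two distinct colours $a,b$ have at most one common neighbour. We denote it
by $a*b$ when it exists. Second, a reduced walk of length three cannot have
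adjacent ends:

\begin{lemma}\label{lem:reduced}
If $s,a,b,s'$ is a walk in $K$ and $s\sim s'$, then $a=s'$ or $b=s$.
\end{lemma}
\begin{proof}
If $a\ne s'$, then $s$ and $b$ are both equal to $a*s'$.
\end{proof}

\subsection{Medians}

Consider three neighbours of a colour $q$, and lift them to neighbours of a single
lift $\tilde q$ in $\Uu(K)$. If two of them coincide, that vertex is their median
in the tree. Otherwise the median is $\tilde q$, which is on the wrong side of the
bipartition. As in~\cite{TW18}, we repair such a median by moving it to a
neighbour. Since we have lists to respect, we move it to the first of the three
given vertices. Back in $K$, the result is
\[
\mu(a_1,a_2,a_3)=\begin{cases} a_2 & \text{if } a_2=a_3,\\
a_1 & \text{otherwise.}\end{cases}
\]
Thus $\mu$ always returns one of its arguments, and returns the repeated one if
there is one. This operation is known as the dual discriminator. The binary
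relations it preserves are the `0/1/all' constraints of~\cite{CCJ94}. It need not
preserve all edges of $K$, but it does preserve the edges between two
neighbourhoods.

\begin{lemma}\label{lem:median}
Let $p,q$ be colours. Suppose that $a_i\in N(p)$, $b_i\in N(q)$ and $a_i\sim b_i$
for $i=1,2,3$. Then $\mu(a_1,a_2,a_3)\sim\mu(b_1,b_2,b_3)$.
\end{lemma}
\begin{proof}
Suppose first that $p\sim q$. Lemma~\ref{lem:reduced}, applied to the walk
$p,a_i,b_i,q$, gives $a_i=q$ or $b_i=p$ for each $i$. By symmetry we may assume
that $a_i=q$ for two indices. Then $\mu(a_1,a_2,a_3)=q$, which is adjacent to
every $b_i$.

Suppose now that $p\not\sim q$. Then $a_i\ne q$ and $b_i\ne p$, so $b_i=a_i*q$ and
$a_i=b_i*p$. Hence $a_2=a_3$ if and only if $b_2=b_3$, and $\mu$ selects the same
index in both triples.
\end{proof}

\subsection{Consistent families}

We use the standard notion of local consistency, see~\cite{FV98}. Let $R$ be a
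Ramsey number such that whenever the pairs from an $R$-element set are split into
at most $h^6$ classes, some six elements have all their pairs in one class. We fix
\[
k=R+8 .
\]
A \emph{partial colouring} is a list $K$-colouring of an induced subgraph of $G$
with at most $k$ vertices. A non-empty family of partial colourings is
\emph{consistent} if it is closed under restriction, and every member defined on
fewer than $k$ vertices can be extended within the family to any given vertex.

Let $\Ff(L)$ be the union of all consistent families for the lists $L$. It is
either empty or consistent. It can be computed in time $n^{O(k)}$, by starting from
all partial colourings and repeatedly deleting those that violate one of the two
conditions. It contains the restrictions of every solution to sets of at most $k$
vertices. If $L'\subseteq L$, meaning that $L'(x)\subseteq L(x)$ for all $x$, then
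$\Ff(L')\subseteq\Ff(L)$.

When $\Ff(L)\neq\emptyset$, we \emph{prune} $L$ by deleting from each $L(x)$ the
colours that no member of $\Ff(L)$ gives to $x$. This changes neither $\Ff(L)$ nor
the set of solutions. Lists obtained in this way are called \emph{pruned}; in
particular they are non-empty.

For pruned lists, a vertex $x$ is \emph{determined}, with colour $q$, if
$L(x)=\{q\}$. It is \emph{free} if there is no colour $q$ with
$L(x)\subseteq N(q)$. The extension property gives the following facts, which we
use without further comment.
\begin{itemize}
\item A neighbour of a determined vertex of colour $q$ has its list inside $N(q)$.
Hence a free vertex has no determined neighbour.
\item A common neighbour of two determined vertices of distinct colours $a,b$ is
determined, with colour $a*b$.
\end{itemize}

Medians take care of the instances without free vertices.

\begin{lemma}[Appendix~\ref{app:leaf}]\label{lem:leaf}
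If $L$ is pruned and no vertex is free, then there is a solution.
\end{lemma}

\subsection{A bound that implies tractability}

We call an instance \emph{rooted} if for every colour $q$ it has a designated
vertex $r_q$, the \emph{root} of $q$, with $L(r_q)=\{q\}$. It suffices to solve
rooted instances for $K$ and its induced subgraphs. Indeed, we can guess the set
$I$ of colours used by a solution and one vertex of each of these colours, in at
most $(n+1)^h$ ways. We then replace $K$ by $K[I]$ and restrict the lists
accordingly. From now on all instances are rooted.

The algorithm is the following recursive procedure.
\begin{enumerate}
\item If $\Ff(L)$ is empty, reject. Otherwise prune $L$.
\item If no vertex is free, accept.
\item Otherwise choose any free vertex $v$. For each $a\in L(v)$, let
$u=m(v,r_a)$. For each $b\in L(u)$, recurse with the lists of $v$ and $u$ replaced
by $\{a\}$ and $\{b\}$. Accept if some call accepts.
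\end{enumerate}
The vertex $u$ is defined because a free vertex is not adjacent to a root. The
procedure never loses a solution, and by Lemma~\ref{lem:leaf} it accepts only when
there is one.

A \emph{branch} is a sequence $L_0\supseteq L_1\supseteq\dots\supseteq L_\ell$ of
pruned lists in which each $L_i$ is obtained from $L_{i-1}$ by one recursive call
followed by pruning. We refer to this as \emph{step $i$}, and write
$v_i,u_i,a_i,b_i$ for the vertices and colours it uses.

\begin{theorem}\label{thm:short}
Every branch has fewer than $R\,(h\log_2(2n)+1)$ steps.
\end{theorem}

Each call takes polynomial time and makes at most $h^2$ further calls. Since $h$
and $R$ are constants, Theorem~\ref{thm:short} bounds the total number of calls by
a polynomial in $n$. It therefore implies Theorem~\ref{thm:main}.

Here is an outline of its proof. Each step of a branch discards a colour that was
still locally consistent. Among $R$ steps, we find five whose discarded
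alternatives look alike. From these we construct a short walk leaving any given
component of a suitable colour. The alternatives show that this walk cannot return
to the component it started from, so it joins that component to another.

\section{Reduced walks merge components}\label{sec:merge}

\subsection{Components and their weights}

For pruned lists $L$ and a colour $q$, let $W_q(L)$ be the subgraph of $G$ induced
by the vertices that have a determined neighbour of colour $q$. We call its
connected components the \emph{$q$-components} of $L$.

\begin{lemma}\label{lem:components}
Let $L$ be pruned and let $q$ be a colour.
\begin{enumerate}
\item[(a)] Suppose that $x,x'$ are joined by a walk of length $\ell$ in $W_q(L)$,
and that $\phi\in\Ff(L)$ is defined on both. Then $\phi(x')=\phi(x)$ if $\ell$ is
even, and $\phi(x')=\phi(x)*q$ if $\ell$ is odd. In particular $W_q(L)$ is
bipartite.
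\item[(b)] Every $q$-component contains a neighbour of $r_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the walk be $x=x_0,\dots,x_\ell=x'$, and restrict $\phi$ to $\{x,x'\}$. For
$i=1,\dots,\ell$, extend the current partial colouring to $x_i$, and then forget
$x_{i-1}$ unless it is $x$ or $x'$. At most four vertices are coloured at any time.
The colours given to the $x_i$ form a walk $s_0,\dots,s_\ell$ from $\phi(x)$ to
$\phi(x')$ inside $N(q)$. For $0<i<\ell$, both $s_{i-1}$ and $s_{i+1}$ equal
$s_i*q$, so this walk goes back and forth along a single edge. This gives the two
formulas. An odd closed walk would make $\phi(x)$ adjacent to itself.

(b) Let $x$ be a vertex of the component. If $x\not\sim r_q$, then $m(x,r_q)$ is a
neighbour of $r_q$ in the same component.
\end{proof}

Give a $q$-component weight $2$ if it is a single vertex and weight $1$ otherwise,
and let $w_q(L)$ be the total weight. Since $r_q$ has a neighbour,
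$1\le w_q(L)\le 2n$.

If $L'\subseteq L$ are both pruned, then $W_q(L)$ is an induced subgraph of
$W_q(L')$. Hence each $q$-component $Q$ of $L$ lies in a $q$-component $Q'$ of
$L'$. We say that $Q$ is \emph{absorbed} in $L'$ if $Q'$ contains a second
$q$-component of $L$, or if $Q$ is a single vertex and $Q'$ is not.

\begin{lemma}\label{lem:weight}
Let $L'\subseteq L$ be pruned. Then $w_q(L')\le w_q(L)$. If every $q$-component of
$L$ is absorbed in $L'$, then $w_q(L')\le w_q(L)/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:components}(b), every $q$-component $Q'$ of $L'$ contains a
neighbour of $r_q$, and hence contains a $q$-component of $L$. If $Q'$ has weight
$2$, it equals that component. This gives the first inequality. If all components
are absorbed, then each $Q'$ has weight $1$ and contains components of total
weight at least $2$.
\end{proof}

\subsection{Absorbing a component}

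The next lemma uses three partial colourings. The middle one prevents a certain
walk in $G$ from returning to its component. The other two show that certain pairs
of vertices are non-adjacent, so that the common neighbours forming the walk
exist.

\begin{lemma}\label{lem:absorb}
Let $L'\subseteq L$ be pruned, let $Q$ be a $q$-component of $L$, and let $y,y'$ be
determined in $L'$, both with colour $q$. Let $f,g\ne q$ be colours such that no
colour is adjacent to all of $f,g,q$. Suppose that $\alpha,\beta,\gamma\in\Ff(L)$
give the same colour to some vertex $z_0$ of $Q$, and that
\[
\alpha(y)=f,\qquad \beta(y)=g,\quad \beta(y')=f,\qquad
\gamma(y)=q,\quad \gamma(y')=g .
\]
Then $Q$ is absorbed in $L'$.
\end{lemma}
\begin{proof}
We first forget all vertices other than $z_0,y,y'$, and then extend
$\alpha,\beta,\gamma$ within $\Ff(L)$ to each new vertex as it is introduced. At
most seven vertices will be involved.

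Suppose that $Q=\{z_0\}$. If $z_0\sim y$, then the common colour of $z_0$ is
adjacent to $f$, $g$ and $q$, which is excluded. So $m(z_0,y)$ is defined. It is a
neighbour of $z_0$ in $W_q(L')$, and $Q$ is absorbed.

Otherwise $z_0$ has a neighbour $z_1$ in $Q$. By Lemma~\ref{lem:components}(a),
the three partial colourings also agree on $z_1$. The colours of $z_0$ and $z_1$
are adjacent, and their only common neighbour is $q$. Thus each of $f,g$ is
adjacent to at most one of these two colours, and by assumption they are not
adjacent to the same one. We can therefore name the two colours $s,s'$ so that
\begin{equation}\label{eq:orient}
s\not\sim f\qquad\text{and}\qquad s'\not\sim g .
\end{equation}
Let $z\in\{z_0,z_1\}$ be the vertex coloured $s$. Note that $s*q=s'$.

Since $\alpha(z)=s$ is not adjacent to $\alpha(y)=f$, we have $z\not\sim y$. Let
$w=m(z,y)$. Then $\gamma(w)=s*q=s'$ is not adjacent to $\gamma(y')=g$, so
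$w\not\sim y'$. Let $w'=m(w,y')$. Now $\beta(w)\sim\beta(y)=g$ and
$\beta(w')\sim\beta(y')=f$, so~\eqref{eq:orient} gives
\begin{equation}\label{eq:noreturn}
\beta(w)\ne s'\qquad\text{and}\qquad\beta(w')\ne s .
\end{equation}

If $w'$ belongs to $W_q(L)$, put $z'=w'$ and let $P$ be the walk $z,w,w'$.
Otherwise $w'\not\sim r_q$; put $z'=m(w',r_q)$ and let $P$ be the walk $z,w,w',z'$.
In both cases $z'$ belongs to $W_q(L)$. Moreover $P$ is a walk in $W_q(L')$,
because $w\sim y$ and $w'\sim y'$. It remains to show that $z'\notin Q$.

Suppose that $z'\in Q$. As $W_q(L')$ is bipartite, a walk from $z$ to $z'$ inside
$Q$ has the same parity as $P$. We apply Lemma~\ref{lem:components}(a) to $\beta$
and such a walk. If $P$ has length two, we get $\beta(w')=s$,
contradicting~\eqref{eq:noreturn}. If $P$ has length three, we get $\beta(z')=s'$.
By~\eqref{eq:noreturn}, the image $s,\beta(w),\beta(w'),s'$ of $P$ is then a
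reduced walk with adjacent ends, contradicting Lemma~\ref{lem:reduced}.
\end{proof}

\section{Branches are short}\label{sec:short}

We now find the configuration of Lemma~\ref{lem:absorb} along any branch.

\begin{lemma}\label{lem:block}
Let $L_0\supseteq\dots\supseteq L_R$ be a branch with $R$ steps. There is a colour
$q$ such that every $q$-component of $L_0$ is absorbed in $L_R$.
\end{lemma}
\begin{proof}
Suppose not. For each colour $q$, choose a $q$-component $Q_q$ of $L_0$ that is not
absorbed, and a vertex $z_q$ in it.

The vertex $v_i$ is free in $L_{i-1}$, so there is a colour
$d_i\in L_{i-1}(v_i)$ with $d_i\not\sim b_i$. Choose $\alpha_i\in\Ff(L_{i-1})$ with
$\alpha_i(v_i)=d_i$ and with domain $\{v_1,\dots,v_R,z_{a_i},z_{b_i}\}$. Since
$k=R+8$, we can extend $\alpha_i$ within $\Ff(L_{i-1})$ to six more vertices, and
we do so below as needed. Each $\alpha_i$ belongs to $\Ff(L_0)$, and it gives every
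vertex determined before step $i$ its determined colour.

Classify the pairs $i<j$ according to the tuple
\[
\bigl(a_i,\ b_i,\ d_i,\ \alpha_i(z_{a_i}),\ \alpha_i(z_{b_i}),\
\alpha_i(v_j)\bigr).
\]
By the choice of $R$, some six steps have all their pairs in one class. We keep the
first five and, to simplify notation, renumber them $1,\dots,5$ in order. Then
there are colours $a,b,d,p$ such that
\[
a_i=a,\quad b_i=b,\quad d_i=d,\qquad
\alpha_i(v_j)=\begin{cases} a & \text{if } j<i,\\ d & \text{if } j=i,\\
p & \text{if } j>i,\end{cases}
\]
for all $i,j\in\{1,\dots,5\}$. Moreover $\alpha_1,\dots,\alpha_5$ agree on $z_a$
and on $z_b$.

We have $a\sim b$ and $d\not\sim b$, so $d\ne a$. Since $u_i$ is adjacent to $v_i$
and to $r_a$, the colour $t=a*d$ exists and $\alpha_i(u_i)=t$. Also $t\ne b$,
because $t\sim d$. There are two cases.

\medskip
\emph{Case 1: $p\not\sim t$.} Then $p\ne a$. The only common neighbour of $a$ and
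$d$ is $t$, so no colour is adjacent to all of $p,d,a$. The vertices $v_2,v_3$ are
determined in $L_R$ with colour $a$, and
\[
\alpha_1(v_2)=p,\qquad \alpha_2(v_2)=d,\quad\alpha_2(v_3)=p,\qquad
\alpha_3(v_2)=a,\quad\alpha_3(v_3)=d .
\]
Lemma~\ref{lem:absorb}, with $(q,f,g)=(a,p,d)$ and $(y,y')=(v_2,v_3)$, shows that
$Q_a$ is absorbed. This is a contradiction.

\medskip
\emph{Case 2: $p\sim t$.} Define
\[
x=m(u_1,v_2),\quad y=m(x,v_3),\qquad x'=m(u_3,v_4),\quad y'=m(x',v_5).
\]
Let us check that these vertices exist. Just before step $2$, the vertex $u_1$ is
determined and $v_2$ is free, so they are not adjacent. After step $2$, their
common neighbour $x$ is determined with colour $e=a*b$. Hence $x$ is not adjacent
to $v_3$, which is free just before step $3$. After step $3$, the vertex $y$ is
determined with colour $e*a=b$. In the same way, $x'$ is determined with colour $e$
after step $4$, and $y'$ with colour $b$ after step $5$. The six additional
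vertices on which we use the $\alpha_i$ are $u_1,u_3,x,y,x',y'$.

We have $\alpha_1(u_1)=t$ and $\alpha_1(v_2)=\alpha_1(v_3)=p$. So $\alpha_1(x)$ is
adjacent to $t$ and to $p$, and in particular differs from $p$. Both $t$ and
$\alpha_1(y)$ are common neighbours of $\alpha_1(x)$ and $p$, hence
$\alpha_1(y)=t$. The same argument for steps $3,4,5$ gives $\alpha_3(y')=t$.

Next, $\alpha_3(x)=e$, because $x$ is determined before step $3$, and
$\alpha_3(v_3)=d$. These colours are distinct, since $e\sim b$ and $d\not\sim b$.
Hence $g=e*d$ exists and $\alpha_3(y)=g$. Similarly $\alpha_5(y')=g$. Finally
$\alpha_5(y)=b$, because $y$ is determined before step $5$. Altogether,
\[
\alpha_1(y)=t,\qquad \alpha_3(y)=g,\quad\alpha_3(y')=t,\qquad
\alpha_5(y)=b,\quad\alpha_5(y')=g .
\]

We know that $t\ne b$, and $g\ne b$ because $g\sim d$. The only common neighbour of
$t$ and $b$ is $a$. If $a$ were adjacent to $g$, we would have $g=e*a=b$. So no
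colour is adjacent to all of $t,g,b$. Lemma~\ref{lem:absorb}, with
$(q,f,g)=(b,t,g)$, shows that $Q_b$ is absorbed. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The product $\prod_q w_q(L)$ lies between $1$ and $(2n)^h$. By
Lemma~\ref{lem:weight}, none of its factors increases along a branch. By
Lemmas~\ref{lem:weight} and~\ref{lem:block}, some factor is at least halved in any
$R$ consecutive steps. A branch therefore contains at most $h\log_2(2n)$ disjoint
runs of $R$ steps.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Targets with squares}\label{sec:beyond}

\subsection{Paw-free graphs}

Squares do no harm when there are no triangles. This is due to
Piecyk~\cite{Pie24}; we include a short argument for the version with lists.

\begin{lemma}\label{lem:triangleFree}
Every triangle-free graph $K$ is tractable at diameter two.
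\end{lemma}
\begin{proof}
As before, we may assume that the instance is rooted. Let $\phi$ be a solution. If
$\phi(x)\sim q$, then $x\sim r_q$, since otherwise the colour of $m(x,r_q)$ would
complete a triangle. The converse is clear, so
$N(\phi(x))=\{q : x\sim r_q\}$. For each $x$, pick any colour in $L(x)$ with this
neighbourhood, and reject if there is none. Colours with equal neighbourhoods are
interchangeable in a homomorphism. So if there is a solution, then the chosen map
is one, and we only need to test this map.
\end{proof}

A connected paw-free graph is either $K_3$ or triangle-free. Since $G$ is
connected, we can try the components of the target one at a time. Hence all
paw-free graphs are tractable at diameter two.

\subsection{Diamond-free graphs}

Let $B$ be a non-empty bipartite graph without isolated vertices, with sides $Y$
and $X$. Suppose that $X$ is partitioned into $X_1,X_2,X_3$ so that each $y\in Y$
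has exactly one neighbour in each $X_i$. We construct $B^+$ by adding:
\begin{itemize}
\item for each $y\in Y$ and $i\in\{1,2,3\}$, a vertex $z_{y,i}$ adjacent to $y$ and
to all of $X_i$; we write $Z_i=\{z_{y,i}:y\in Y\}$ and $Z=Z_1\cup Z_2\cup Z_3$;
\item five \emph{hubs}: $p_Y$ adjacent to all of $Y$, $p_Z$ adjacent to all of $Z$,
and $p_i$ adjacent to all of $Z_i\cup(X\setminus X_i)$, for $i=1,2,3$;
\item a vertex $o$ adjacent to the five hubs.
\end{itemize}

\begin{lemma}\label{lem:plus}
The graph $B^+$ is diamond-free and has diameter two.
\end{lemma}
\begin{proof}
The hubs and $o$ have independent neighbourhoods, and $X$, $Y$, $Z$ are independent
sets. So every triangle consists of some $y$, some $z_{y,i}$, and the neighbour of
$y$ in $X_i$. Any edge of this triangle determines $y$ and $i$. Hence no edge lies
in two triangles, and there is no diamond.

Two vertices in the same set $X$, $Y$ or $Z$ have a hub as a common neighbour. A
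vertex of $X_i$ reaches $y\in Y$ through $z_{y,i}$, is adjacent to all of $Z_i$, and
reaches $Z_j$ through $p_j$ for $j\ne i$. A vertex of $Y$ reaches $Z_i$ through its
neighbour in $X_i$. The hub $p_Y$ reaches $X\cup Z$ through $Y$, and $p_Z$ reaches
$X\cup Y$ through $Z$. The hub $p_i$ reaches $X_i\cup Y$ through $Z_i$, and reaches
$Z_j$ through $X_j$ for $j\ne i$. Finally, the hubs reach each other through $o$,
and $o$ reaches $X\cup Y\cup Z$ through the hubs.
\end{proof}

Let $B_0$ be the graph with $Y=\{y_1,y_2,y_3\}$ and $X_i=\{0_i,1_i\}$, in which
$y_j$ is adjacent to $1_j$ and to the two vertices $0_i$ with $i\ne j$. Then
$B_0^+$ is a diamond-free graph on $24$ vertices.

\begin{theorem}\label{thm:diamond}
List $B_0^+$-colouring is NP-complete on graphs of diameter two.
\end{theorem}
\begin{proof}
We reduce from positive 1-in-3-SAT, which is NP-complete~\cite{Sch78}. An instance
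is a set of triples of Boolean variables, called clauses, and the question is
whether exactly one variable of each clause can be made true.

We first split the variables into three classes $X_1,X_2,X_3$ so that each clause
has one variable in each class. Introduce variables $n_i\in X_i$ that are required
to be false. Replace each original variable $v$ by three copies $v_i\in X_i$, and
each clause $(u,v,w)$ by $(u_1,v_2,w_3)$. For each $v$ and each pair $i<j$, add a
new variable $t$ in the third class, with clauses $\{v_i,n_j,t\}$ and
$\{n_i,v_j,t\}$. These two clauses can be satisfied exactly when $v_i=v_j$, so the
new instance is equivalent to the old one.

Let $B$ be its incidence graph, with $Y$ the set of clauses. Give each variable in
$X_i$ the list $\{0_i,1_i\}$, except that $n_i$ gets $\{0_i\}$. Give each clause
the list $\{y_1,y_2,y_3\}$. The list homomorphisms $\phi\colon B\to B_0$ correspond
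to the satisfying assignments. Give the remaining vertices of $B^+$ full lists.
Every such $\phi$ extends to a homomorphism $B^+\to B_0^+$, by sending $z_{y,i}$ to
$z_{\phi(y),i}$ and the hubs and $o$ to their namesakes. Conversely, every solution
for $B^+$ restricts to such a $\phi$. By Lemma~\ref{lem:plus}, $B^+$ has diameter
two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $F$ is a subgraph of the square or of the paw, then every $F$-free graph is
square-free or paw-free, and hence tractable at diameter two. Suppose that $F$ is
a subgraph of neither. If $F$ is not a subgraph of $K_4$, we take $K=K_4$.
Otherwise $F$ has at least five edges, because the square and the paw are the only
graphs with four vertices and four edges. So $F$ contains a diamond, and we take
$K=B_0^+$.
\end{proof}

\subsection{Extensions and obstacles}

The exponent in Theorem~\ref{thm:main} depends on $K$ through a Ramsey number and
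is very large. We do not know whether it can be made independent of $K$. The
tractable half of Theorem~\ref{thm:dichotomy} applies equally without lists, but
our proof of Theorem~\ref{thm:diamond} needs them.

The universal cover also suggests a question for each larger diameter $d$. Suppose
that every closed walk of even length at most $2d$ in $K$ lifts to a closed walk in
$\Uu(K)$. Can the existence of a homomorphism to $K$ be decided in polynomial time
on graphs of diameter $d$? For $d=2$ this hypothesis is square-freeness. In general
it ensures that the colours of the ends of a shortest path determine the reduced
image of that path. For $d>2$, however, the image can backtrack in several places
even when the ends have distinct colours. The inner vertices are then not
determined, and the construction in Lemma~\ref{lem:block} breaks down.

\appendix
\section{Proof of Lemma~\ref{lem:leaf}}\label{app:leaf}

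This is the usual argument that a majority operation turns local consistency into
a solution~\cite{FV98,JCC98}.

Write $\Ff=\Ff(L)$. Consider the maps
$x\mapsto\mu(\phi_1(x),\phi_2(x),\phi_3(x))$, where $\phi_1,\phi_2,\phi_3\in\Ff$
have a common domain. They respect the lists, because $\mu$ returns one of its
arguments. They preserve edges by Lemma~\ref{lem:median}, because every list lies
in a neighbourhood. They form a consistent family, since the three $\phi_i$ can be
restricted and extended separately. Hence they all belong to $\Ff$; that is, $\Ff$
is closed under $\mu$.

Call a map $\phi\colon S\to V(K)$, with $S\subseteq V(G)$, \emph{good} if all its
restrictions to at most two vertices belong to $\Ff$. The empty map is good, and a
good map on $V(G)$ is a solution. So it is enough to extend a good map $\phi$ to a
given vertex $x\notin S$.

Say that $a\in L(x)$ \emph{fits} $y\in S$ if the map $x\mapsto a$,
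$y\mapsto\phi(y)$ belongs to $\Ff$. We show by induction on $|T|$ that for every
$T\subseteq S$, some $a\in L(x)$ fits all vertices of $T$. For $|T|\le2$ this is
the extension property. Otherwise choose distinct $y_1,y_2,y_3\in T$, and colours
$a_i\in L(x)$ that fit all of $T\setminus\{y_i\}$.

Let $y\in T$. At least two of $a_1,a_2,a_3$ fit $y$. Since $L$ is pruned, the
remaining one is also the colour of $x$ in some member of $\Ff$ with domain
$\{x,y\}$. Applying $\mu$ to these three members of $\Ff$ gives a member that sends
$x$ to $\mu(a_1,a_2,a_3)$ and $y$ to $\phi(y)$. Thus $\mu(a_1,a_2,a_3)$ fits every
vertex of $T$. Taking $T=S$ gives the required extension.\qed

\end{document}
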